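# A short proof of the Boissy–Lanneau irreducibility criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boissy and Lanneau characterized combinatorially the generalized permutations that admit a suspension, and those that carry a minimal linear involution. We give short, self-contained proofs of both criteria. In each case the obstruction is a function that is monotone along each row and takes opposite values on paired positions or points. Taking its sign gives the forbidden decompositions of Boissy and Lanneau.

## 1. Statements

### The geometric criterion

A *generalized permutation* $\pi$ consists of a top row $u_1\cdots u_l$ and a bottom row $v_1\cdots v_m$, in which every letter of a finite alphabet $\mathcal A$ occurs exactly twice in total. Two positions with the same letter are *twins*. As in [BL, Convention 2.7], we assume throughout:

**(H)** Each row contains a pair of twins.

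Regard the letters as the standard basis of $\mathbb R^{\mathcal A}$, and put
$$p_i=u_1+\dots+u_i,\qquad q_j=v_1+\dots+v_j,\qquad \rho=p_l-q_m .$$
Thus $\rho_\alpha$ is the number of occurrences of $\alpha$ in the top row minus the number in the bottom row. A *length vector* is a vector $\lambda$ with positive entries and $\lambda\cdot\rho=0$. A *suspension datum* over $(\pi,\lambda)$ is a vector $\lambda+\sqrt{-1}\,\tau$, where $\tau\in\mathbb R^{\mathcal A}$ satisfies
$$\tau\cdot p_i>0\quad(0<i<l),\qquad \tau\cdot q_j<0\quad(0<j<m),\qquad \tau\cdot\rho=0. \tag{1}$$

A *decomposition* cuts each row into three consecutive, possibly empty, blocks of the form
$$\left(\begin{array}{c|c|c}A\cup B&***&D\cup B\\ \hline A\cup C&***&D\cup C\end{array}\right).$$
Here $A,B,C,D$ are disjoint subsets of $\mathcal A$, and each of the four *corners* lists the indicated letters once each, in any order. Following [BL, Definition 3.1], $\pi$ is *reducible* if it has a decomposition in which

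- no corner is empty; or
- exactly one corner is empty, and it is on the left; or
- exactly two corners are empty, and they are both on the left or both on the right.

Otherwise $\pi$ is *irreducible*.

**Theorem 1** ([BL, Theorem 3.2]). *For every length vector $\lambda$, the pair $(\pi,\lambda)$ has a suspension datum if and only if $\pi$ is irreducible.*

### The dynamical criterion

Let $L=\lambda\cdot p_l$ and $Y=(0,L)\times\{0,1\}$. Cut the top row $(0,L)\times\{0\}$ into open intervals of lengths $\lambda_{u_1},\dots,\lambda_{u_l}$, and the bottom row into open intervals of lengths $\lambda_{v_1},\dots,\lambda_{v_m}$. Let $\Sigma\subset Y$ be the set of cut points, called *breakpoints*.

Let $S$ be the involution of $Y\setminus\Sigma$ that exchanges twin intervals, by a translation if they are in different rows and by a reflection if they are in the same row. Let $f(x,\varepsilon)=(x,1-\varepsilon)$. The *linear involution* [DN] defined by $(\pi,\lambda)$ is the bijection
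$$T=f\circ S:\ Y\setminus\Sigma\longrightarrow Y\setminus f\Sigma .$$
It is *minimal* if every forward orbit defined for all time is dense in $Y$. A *connection* of length $r\ge0$ is an orbit segment $z_0,\dots,z_r$ with $fz_0\in\Sigma$ and $z_r\in\Sigma$. The absence of connections is *Keane's property*.

Write $\lambda(E)=\sum_{\alpha\in E}\lambda_\alpha$. Following [BL, Definition 4.3], $\lambda$ is *admissible* if $\pi$ has no decomposition of any of these types:

- **(D1)** $A\ne\emptyset$ and $B=C=D=\emptyset$.
- **(D2)** $D\ne\emptyset$ and $A=B=C=\emptyset$.
- **(D3)** Both middle blocks are empty.
- **(D4)** Possibly after exchanging the rows, $B\neq\emptyset$, the bottom middle block begins and ends with the two occurrences of a letter $\alpha$, and $0\le\lambda(B)-\lambda(C)\le\lambda_\alpha$.

**Theorem 2** ([BL, Theorem B]).

1. *If $\lambda$ is not admissible, then $T$ is not minimal.*
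2. *For almost every admissible $\lambda$, the map $T$ has no connection and is minimal.*

*In particular, $\pi$ carries a minimal linear involution if and only if it has an admissible length vector.*

Theorems 1 and 2 are the two halves of the main theorem, Theorem A, of [BL].

The introduction of [BL] phrases the first half in terms of flat surfaces. The translation is Veech's zippered rectangle construction [V], extended to this setting by Boissy [B, §2.1 and the proof of Proposition 2.2]. A suspension datum yields a flat surface on which $T$ is the first return map of the vertical foliation to a horizontal segment. Conversely, take a flat surface without vertical saddle connections and a horizontal segment starting at a singularity. If a vertical ray from its other end meets a singularity before returning to the segment, then the first return map has a suspension datum. This dictionary does not determine which $\pi$ occur, and no proof below uses it.

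### Previous proofs, and what is new

For ordinary permutations, the analogue of Theorem 1 follows from an explicit formula of Masur [M] and Veech [V], and the analogue of Theorem 2 is due to Keane [K]. Lanneau [L] obtained partial results for generalized permutations. The only previous proofs of Theorems 1 and 2 that I know are those of [BL]. Later work quotes them; see [Ga] and the 2026 paper [AEM].

To prove Theorem 1, [BL, §3.2] extends the Masur–Veech formula to a solution of non-strict inequalities. It then removes the equalities by perturbations chosen through several lemmas and a nested case analysis. To prove Theorem 2, [BL, §4] characterizes Keane's property by Rauzy–Veech induction, and tracks non-admissibility backwards through the induction, case by case.

The new contribution is the proofs.

- Theorem 1 follows from Gordan's alternative by summing by parts and taking signs (§2). This replaces the initial solution, the perturbations and their case analysis.
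- Theorem 2 is proved without Rauzy–Veech induction (§3). Counting the points of a connection produces an invariant step function. For generic lengths it shows that connections have length $0$ or $1$, giving (D1)–(D3) and (D4) respectively.
- As a by-product, §4 gives a short proof of the attractor theorem [BL, Theorem C(1)], originally proved with a limit of flat surfaces.

I do not reprove Theorems C(2) and D of [BL], which are applications based on the Masur–Veech finiteness and ergodicity theorems.

The linear alternative is Gordan's [Go]. Separation arguments for related transversality problems appear in Sullivan [S] and Minsky–Weiss [MW]. The idea of extracting an integer relation from a connection is Keane's, as is Lemma 4, whose standard proof is included.

## 2. Proof of Theorem 1

A *weight* assigns real numbers
$$a_1\ge\dots\ge a_l,\qquad b_1\le\dots\le b_m$$
to the positions of the top and bottom rows, so that twins receive opposite numbers. We use three observations.

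**(W1)** *The sign of a weight is a weight.* Indeed, $\operatorname{sgn}:\mathbb R\to\{-1,0,1\}$ is odd and nondecreasing.

**(W2)** *Weights with values in $\{-1,0,1\}$ are the same as decompositions.* Monotonicity says that the values form the block pattern
$$\left(\begin{array}{c|c|c}+1&0&-1\\ \hline -1&0&+1\end{array}\right).$$
The condition on twins says that a letter occurring in a corner occurs once in a positive corner and once in a negative corner. The four ways to choose these two corners give the four sets $A,B,C,D$.

**(W3)** *A weight that is constant on each row is zero.* This follows from (H).

For arbitrary real numbers $a_i,b_j$, summation by parts gives
$$\sum_i a_iu_i+\sum_j b_jv_j=\sum_{0<i<l}(a_i-a_{i+1})\,p_i+\sum_{0<j<m}(b_{j+1}-b_j)(-q_j)+a_lp_l+b_mq_m. \tag{2}$$
The left side is zero exactly when twins receive opposite numbers.

We prove that the following statements are equivalent.

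- **(a)** The system (1) has no solution.
- **(b)** There are $c_i,c'_j\ge0$, not all zero, and $\kappa\in\mathbb R$ with
$$\sum_{0<i<l}c_i\,p_i+\sum_{0<j<m}c'_j\,(-q_j)+\kappa\rho=0 .$$
- **(c)** There is a nonzero weight with $a_l=-b_m$.
- **(d)** $\pi$ is reducible.

**(a)⇔(b).** This is Gordan's alternative. Let $K$ be the convex hull of the orthogonal projections to $\rho^\perp$ of the vectors $p_i$ $(0<i<l)$ and $-q_j$ $(0<j<m)$. Statement (b) says that $0\in K$, which rules out a solution of (1). If $0\notin K$, the point $\tau\in K$ nearest to $0$ satisfies $\tau\cdot w\ge|\tau|^2>0$ for all $w\in K$, so it solves (1).

**(b)⇔(c).** In (2), substitute
$$c_i=a_i-a_{i+1},\qquad c'_j=b_{j+1}-b_j,\qquad \kappa=a_l=-b_m.$$
This matches relations with $c_i,c'_j\ge0$ bijectively to weights with $a_l=-b_m$. By (W3), the weight is nonzero exactly when some $c_i$ or $c'_j$ is nonzero.

**(c)⇔(d).** The sign of a weight as in (c) is again such a weight. So by (W2), statement (c) says that there is a decomposition in which some corner is nonempty and the two right corners are both empty or both nonempty.

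If both right corners are nonempty, then zero, one or two corners are empty, all on the left. If both are empty, then $B=C=D=\emptyset$ and $A\neq\emptyset$, so both left corners are nonempty. These are exactly the cases in the definition of reducibility. ∎

## 3. Proof of Theorem 2

Orient the top row of $Y$ rightwards and the bottom row leftwards. Then $S$ and $f$ reverse orientation, and $T$ preserves it.

### Non-admissible lengths

Take a decomposition of one of the types (D1)–(D4), exchanging the rows if (D4) requires it. Put
$$\delta=\lambda(B)-\lambda(C),\qquad x=\lambda(A\cup B),\qquad y=L-\lambda(D\cup B),$$
$$U=\big((0,x)\times\{0\}\big)\cup\big((y,L)\times\{1\}\big).$$
In types (D1)–(D3) we have $\delta=0$; for (D3) this holds because the two rows have equal length.

Up to finite sets, $U$ consists of the two positive corners together with, in type (D4), the rightmost segment of length $\delta$ of the second $\alpha$-interval. Likewise $fU$ consists of the two negative corners together with, in type (D4), the leftmost segment of length $\delta$ of the first $\alpha$-interval. Hence $SU=fU$, that is, $TU=U$, up to finite sets.

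So all but countably many points of $U$ have an infinite forward orbit contained in $U$. The total length of $U$ is positive and at most $L$, whereas that of $Y$ is $2L$. Thus $T$ is not minimal, which proves part 1.

### Connections

Call $\lambda$ *generic* if every integer vector orthogonal to $\lambda$ lies in $\mathbb R\rho$. The other length vectors lie in countably many proper hyperplanes of $\rho^\perp$, so almost every $\lambda$ is generic.

**Proposition 3.** *If $\lambda$ is generic and $T$ has a connection $z_0,\dots,z_r$, then $r\le1$ and $\lambda$ is not admissible.*

*Proof.* Let $x_k$ be the abscissa of $z_k$. The set $Z=\{x_0,\dots,x_r\}\times\{0,1\}$ is listed by the sequence
$$fz_0,\ z_0,\ fz_1,\ z_1,\ \dots,\ fz_r,\ z_r, \tag{3}$$
whose consecutive terms are exchanged alternately by $f$ and $S$.

This sequence has no repetition. Indeed, the fixed-point-free involutions $f$ and $S$ define a graph on $Y$ with all degrees at most two, and (3) is a non-backtracking walk from the vertex $fz_0$ of degree one. Thus the $x_k$ are distinct. Moreover, $S$ permutes $Z\setminus\Sigma$, which consists of all terms of (3) except the first and last.

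*An invariant function.* Define $F$ on $Y\setminus Z$ by
$$F(x,0)=N(x),\qquad F(x,1)=-N(x),\qquad\text{where } N(x)=\#\{k:x_k>x\}.$$
In our orientation, $F$ drops by one at each point of $Z$. Since $S$ reverses orientation and permutes $Z\setminus\Sigma$, the function $F\circ S$ rises by one at each point of $Z\setminus\Sigma$. The jumps cancel, so $F+F\circ S$ equals a constant integer $n_\alpha$ on the two intervals with letter $\alpha$.

The integral of $F$ over the union of these two intervals is $n_\alpha\lambda_\alpha$. Therefore
$$\sum_\alpha n_\alpha\lambda_\alpha=\int_YF=0 .$$
By genericity, $(n_\alpha)=\kappa\rho$ for some real $\kappa$. Replacing $N$ by $N-\kappa$ subtracts $\kappa\rho_\alpha$ from $n_\alpha$, so it makes $F+F\circ S$ vanish. Now take signs:
$$g=\operatorname{sgn}(N-\kappa),\qquad G(x,0)=g(x),\qquad G(x,1)=-g(x).$$
Then $g$ is nonincreasing, and outside a finite set
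$$G\circ S=-G=G\circ f. \tag{4}$$

*Reading off the decomposition.* As $N$ is not constant, $g$ is not identically zero. By (H) and (4), it is not constant. So $G$ jumps at some point of $Z$, and by (4) it jumps at every term of (3). But $g$ has at most two jumps. Hence $r\le1$.

If $r=0$, the only jump is at a breakpoint of both rows, so $G$ defines a weight. The values of $g$ from left to right are $(1,0)$, $(0,-1)$ or $(1,-1)$. By (W2), these give (D1), (D2) and (D3) respectively.

If $r=1$, then $g$ takes the values $1,0,-1$, with jumps at two points $x<y$. The two middle terms of (3) are exchanged by $S$, and their abscissae are $x$ and $y$. Near $(x,0)$ and $(y,1)$ the values of $G$ are $0,1$, while near $(x,1)$ and $(y,0)$ they are $0,-1$. So (4) forces the two middle terms into the same row.

Exchanging the rows if necessary, we may assume that $(x,1)$ and $(y,1)$ lie inside the two intervals of a letter $\alpha$, and that $(x,0)$ and $(y,0)$ are breakpoints. Replace $G$ by $0$ on the two $\alpha$-intervals. The result defines a weight whose decomposition has bottom middle block $\alpha\cdots\alpha$. Locating $x$ in both rows gives
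$$\lambda(A)+\lambda(C)<x=\lambda(A)+\lambda(B)<\lambda(A)+\lambda(C)+\lambda_\alpha .$$
In particular $B\ne\emptyset$, and we have (D4). ∎

### Minimality

What remains is Keane's classical argument [K], applied to two rows.

**Lemma 4.** *If $T$ has no connection, then $T$ is minimal.*

*Proof.* Call $W\subset Y$ a *region* if it is the closure in $Y$ of a nonempty finite union of open intervals, and $TW=W$ up to a finite set. The finite set $\partial W\subset Y$ is preserved by $T$ and $T^{-1}$ wherever they are defined. As there is no connection, every point of $\partial W$ is periodic. If $\partial W$ is empty, then $W$ is a union of rows, and (H) gives $W=Y$.

Suppose that $T^n$ has a fixed point for some $n\ge1$. On each of the finitely many components of its domain, $T^n$ is an orientation-preserving isometry. So its fixed set is a union of such components, and the closure $W$ of that set is a region. A point of $\partial W$ would be periodic, hence would lie in a component meeting the fixed set, and hence would be interior to $W$. Thus $W=Y$, and $T^n$ is the identity on its domain. But a point of $f\Sigma$ lies in this domain, since there is no connection, and it is not in the image of $T$. This contradiction shows that there are no periodic points. Consequently $Y$ is the only region.

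Let $J\subset Y$ be an open interval. Cut $J$ at the points whose forward orbit hits $\Sigma\cup\partial J$ before returning to $J$. By injectivity, each point of $\Sigma\cup\partial J$ accounts for at most one cut. Each resulting open interval $J_i$ contains a returning point, by Poincaré recurrence. By the choice of cuts, $J_i$ moves rigidly until it returns entirely into $J$, at some time $t_i\ge1$.

The union of the intervals $T^kJ_i$, $0\le k<t_i$, is mapped into itself up to a finite set. Since $T$ preserves length, its closure is a region, and so equals $Y$. Thus all but finitely many points reach $J$ within $\max t_i$ steps. By continuity, every infinite forward orbit meets $\overline J$. As $J$ was arbitrary, $T$ is minimal. ∎

Proposition 3 and Lemma 4 prove part 2 of Theorem 2. Finally, non-admissibility is a finite union of closed conditions. So the admissible set is open in $\rho^\perp$, and if nonempty it contains a generic vector. Together with part 1, this proves the last assertion. ∎

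## 4. A by-product: the attractor theorem

Suppose that a unique breakpoint $s$ has the largest abscissa $L'$. The *Rauzy–Veech induction* $\mathcal RT$ is the first return map of $T$ to $(0,L')\times\{0,1\}$; see [DN]. It is again a linear involution satisfying (H). Its breakpoints are those of $T$, with $s$ replaced by $T^{-1}s$.

**Theorem 5** ([BL, Theorem C(1)]). *If $T$ has no connection, then $\mathcal R^nT$ is defined for all $n$, and its generalized permutation is irreducible for all large $n$.*

*Proof.* Let $L_n$ be the length of a row after $n$ steps. By induction, the breakpoints of $\mathcal R^nT$ are the points $T^{-k(s,n)}s$, $s\in\Sigma$, where $k(s,n)$ is the least $k\ge0$ for which $T^{-k}s$ has abscissa less than $L_n$. Since $fT^{-k}s=T^kfs$, two of these points with the same abscissa would give a connection. So the induction never stops.

The same identity and Lemma 4 show that the backward orbit of each $s$ is dense. Every step increases some $k(s,n)$, and these numbers would be bounded if $\inf L_n>0$. Hence $L_n\to0$, and all $k(s,n)\to\infty$. Fix any $n$ so large that each segment $T^{-1}s,\dots,T^{-k(s,n)}s$ visits every interval of $T$.

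Use the signed abscissa $\xi(x,0)=x$, $\xi(x,1)=-x$. The endpoints of the intervals have signed abscissae $\lambda\cdot p_i$ and $\lambda\cdot(-q_j)$. If $z$ lies in an $\alpha$-interval, then
$$\xi(z)-\xi(Tz)=\xi(z)+\xi(Sz)$$
is half the sum of the signed abscissae of the four endpoints of the $\alpha$-intervals. Telescoping gives
$$\xi\big(T^{-k(s,n)}s\big)=\lambda\cdot w_s,$$
where $w_s$ is a combination of all the $p_i$ and $-q_j$ with strictly positive coefficients. The first $n$ induction steps and these finite itineraries are determined by strict inequalities. So they, and the vectors $w_s$, are unchanged when $\lambda$ is perturbed slightly in $\rho^\perp$.

Suppose the permutation of $\mathcal R^nT$ is reducible. Relation (b) for that permutation gives coefficients $c_s\ge0$, not all zero, such that $\lambda'\cdot\sum c_sw_s=0$ for all $\lambda'\in\rho^\perp$ near $\lambda$. Thus $\sum c_sw_s\in\mathbb R\rho$. By (2), this gives a weight for $\pi$ that is strictly monotone on both rows.

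This weight vanishes at most once in each row. In the decomposition given by its sign, the middle blocks are therefore both empty, or both consist of the same single letter, which we can move into $A$. So $\pi$ has a decomposition of type (D3). By Theorem 2, $T$ is not minimal, contradicting Lemma 4. ∎
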